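\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Normal crossings compactifications for Grassmannians]{Tropical geometry and Newton--Okounkov cones for all Grassmannians from normal crossings compactifications}
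\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Grassmannian $\Gr_k(\C^n)$ and every trivalent tree with $n$ leaves, we compactify the affine cone $X$ by a simple normal crossings divisor with exactly $\dim X$ components, all passing through one smooth point. The monomial valuations and the flag valuations at this point have a common finite Khovanskii basis and give a normal toric degeneration. The construction also applies to complete flag varieties. For $k=2$ we find one compactification which serves all trees at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A toric degeneration of a flag variety may be given by an initial ideal, by a valuation of maximal rank, or by a flag of subvarieties. It is useful to have one geometric object from which all three can be read off. Manon and Yang \cite{MY} found such an object for the affine cone $X$ over $\Gr_2(\C^n)$. To each trivalent tree $\sigma$ they attach a compactification of $X$. Its boundary components span the cone of $\sigma$ in the tropical Grassmannian of Speyer and Sturmfels \cite{SS}, and flags of boundary strata give valuations of rank $2n-3$.

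Their boundary has \emph{combinatorial} normal crossings, which is a condition on the codimensions of intersections. It does not have normal crossings in the usual sense (Remark \ref{parity}). In this paper we obtain simple normal crossings without adding any boundary components, and we do so for all Grassmannians.

Fix $n\ge3$ and $1\le k\le k'<n$, and let $\F$ be the variety of flags $L_k\subset L_{k+1}\subset\dots\subset L_{k'}\subset\C^n$ with $\dim L_r=r$. The main cases are $\Gr_k(\C^n)$ and the complete flag variety. Let $X$ be the affine cone over $\F$ for any ample line bundle, and let $d=\dim X$. We root each trivalent tree at the midpoint of an edge, draw it in the plane, and number the coordinates so that the leaves read $1,\dots,n$.

\begin{theorem}\label{main}
For each trivalent tree $\sigma$ with $n$ leaves there are a projective compactification $Y_\sigma$ of $X$ and a finite set $\KB_\sigma\subset\C[X]$ with the following properties.
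\begin{enumerate}
\item $Y_\sigma$ is obtained from the projective cone over $\F$ by $d-1$ blow-ups with smooth centers at infinity. It is smooth away from the vertex of $X$. The boundary $D_\sigma$ is a simple normal crossings divisor with $d$ components, and every intersection of components is nonempty and irreducible.
\item The components of $D_\sigma$ span a simplicial cone $C_\sigma\cong\R_{\ge0}^d$ of real valuations on $\C[X]$ with common Khovanskii basis $\KB_\sigma$.
\item For each ordering $<$ of the components, the flag of their successive intersections defines a valuation $\vv_{\sigma,<}$ of rank $d$ with Khovanskii basis $\KB_\sigma$. The value semigroup does not depend on $<$. It is isomorphic to the normal affine semigroup $S_\sigma$ of Littlewood--Richardson patterns glued along $\sigma$.
\item Evaluation on $\KB_\sigma$ embeds $C_\sigma$ in the tropical variety of the ideal of relations among $\KB_\sigma$. The initial ideal at each interior point presents $\C[S_\sigma]$.
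\end{enumerate}
For $\Gr_k(\C^n)$ in its Pl\"ucker embedding, $\KB_\sigma$ can be taken to be the Pl\"ucker coordinates if and only if $\min(k,n-k)\le2$ or $\sigma$ is a caterpillar.
\end{theorem}

Here a caterpillar is a tree in which every trivalent vertex is adjacent to a leaf.

\begin{remark}
No fewer than $d$ components can span a cone of dimension $d$. For $\Gr_2(\C^n)$, the semigroup $S_\sigma$ is that of \cite{MY}, and adding the weights of the diagonal torus to $C_\sigma$ gives their cone (Section \ref{compare}). Our divisors represent the rays of that cone modulo torus weights differently from theirs, and this change is what permits smoothness.
\end{remark}

We build $Y_\sigma$ by moving from the root of $\sigma$ to the leaves. At each vertex we blow up determinantal loci inside the boundary components already present. Every component turns out to measure the order of vanishing along an explicit Schubert variety.

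For planes, the dependence on the tree can be removed as well. Recall that the complex of phylogenetic trees has a vertex for each splitting of $[n]=\{1,\dots,n\}$ into two parts of size at least two, and a facet for each trivalent tree \cite{SS}.

\begin{theorem}\label{all}
For $n\ge4$, the Pl\"ucker cone $X$ over $\Gr_2(\C^n)$ has a projective compactification $Y$, smooth away from the vertex, whose boundary has simple normal crossings. Its dual complex is the join of an $(n-1)$-simplex with the complex of phylogenetic trees. In particular the zero-dimensional strata $o_\sigma$ correspond to the trivalent trees $\sigma$ with $n$ labeled leaves. Statements (2)--(4) of Theorem \ref{main} hold for the components through each $o_\sigma$, with the Pl\"ucker coordinates as Khovanskii basis. Modulo the lineality space, the resulting cones are exactly the maximal cones of the tropical Grassmannian.
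\end{theorem}

The closest general result is due to Kaveh and Manon \cite{KM}. They attach a compactification to a prime cone of a tropical variety, again with combinatorial normal crossings. Resolving its singularities gives normal crossings, but in general adds components and subdivides the cone.

Semigroups like $S_\sigma$ are well known. Manon \cite{Man} constructs them for configuration spaces from trees and dual canonical bases, and asks for flags of subvarieties realizing them; see also \cite{HTW} and \cite{KT}. Our basis follows his method. Other valuations on these rings come from Bott--Samelson varieties \cite{Kav}, from chains of Schubert varieties \cite{CFL}, and from cluster structures \cite{GHKK}, \cite{RW}, \cite{BCMN}. The notion of a pointed function is borrowed from the cluster literature. What is new in Theorem \ref{main} is the smooth model whose whole boundary is one simplex of such valuations.

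The blow-ups extend those which produce complete collineations \cite{Vai} and Kausz's compactification \cite{Kau}, \cite{FW}. Schubert varieties inside a divisor are also blown up in Genestier's approach to local models \cite{Gen}, \cite{Gor}. Theorem \ref{all} rests on Kapranov's construction of $\overline M_{0,n}$ \cite{Kap}. We do not treat partial flags with nonconsecutive dimensions, and we prove no analogue of Theorem \ref{all} for $3\le k\le n-3$.

\section{Background on valuations and normal crossings}

In the first two subsections $X$ is any affine variety of dimension $d$ with positively graded coordinate ring. We let $Y$ be a normal projective compactification and $D=Y\setminus X$. A \emph{Khovanskii basis} for a valuation is a subset of $\C[X]$ whose image generates the associated graded algebra. We compare vectors in $\Z^e$ componentwise.

\subsection{Pointed functions}

Let $o$ be a smooth point of $Y$ at which $D$ has simple normal crossings, and let $t_1,\dots,t_e$ be local equations of the components through $o$. A function $f$ is \emph{pointed}, with exponent $s\in\Z^e$, if $f/t^s$ is a unit at $o$.

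Suppose $e=d$. Then each nonzero $f\in\C[X]$ has a Laurent expansion $\sum f_\gamma t^\gamma$. For $w\in\R^d_{\ge0}$ we have the monomial valuation $v_w(f)=\min\{\langle w,\gamma\rangle\mid f_\gamma\ne0\}$. These form the cone spanned by the components through $o$. For an ordering $<$ of these components, the flag valuation (or Parshin point valuation) $\vv_<(f)$ is the lexicographically least $\gamma$ with $f_\gamma\neq0$.

\begin{lemma}\label{pointed}
Suppose that $e=d$ and that $\C[X]$ has a basis $\{\phi_s\}_{s\in S}$, with $S\subset\Z^d$, in which $\phi_s$ is homogeneous and pointed with exponent $s$.
\begin{enumerate}
\item $S$ is the value semigroup of every $\vv_<$, and it generates $\Z^d$.
\item Let $\KB$ consist of the $\phi_s$ for $s$ in a finite generating set of $S$. Then $\KB$ is a Khovanskii basis for every $v_w$ and every $\vv_<$.
\item The map $w\mapsto(v_w(\phi))_{\phi\in\KB}$ is a linear embedding into the tropical variety of the ideal of relations among $\KB$. If all entries of $w$ are positive, the corresponding initial ideal presents $\C[S]$.
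\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\sum C_s\phi_s$. Each exponent in the expansion of $f$ is at least some $s$ with $C_s\ne0$, and each minimal such $s$ occurs in the expansion. Hence the value of $f$ under $v_w$ or $\vv_<$ is the least value of a $\phi_s$ occurring in it. This proves (1), because $\vv_<$ maps $\C(X)^*$ onto $\Z^d$.

For each $s$ choose a monomial $\phi'_s$ in $\KB$ with exponent $s$. Since $\phi_s$ occurs in $\phi_s'$, they have the same degree. The $\phi'_s$ are linearly independent, so they form another basis satisfying the hypothesis. By the first paragraph their images form a basis of each associated graded algebra. This proves (2).

The map in (3) is linear, and it is injective by (1). The polynomial ring on $\KB$ surjects onto the associated graded algebra of $v_w$. The kernel contains the initial ideal, and equals it because the Hilbert functions agree. It contains no monomial, since the target is a domain. Finally, scale $\phi_s$ so that $\phi_s/t^s$ equals $1$ at $o$. Then $\phi_s\phi_{s'}-\phi_{s+s'}$ involves only basis elements with exponents at least $s+s'$ and different from it. For positive $w$ the associated graded algebra is therefore $\C[S]$.
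\end{proof}

\subsection{A criterion}

The next proposition lets us find pointed bases without computing in local coordinates. Let $D_1,\dots,D_e$ be all the components of $D$, and put $\ord f=(\ord_{D_\alpha}f)_\alpha\in\Z^e$.

\begin{proposition}\label{criterion}
Suppose that $D$ supports an ample Cartier divisor, and that all $D_\alpha$ pass through a smooth point $o$ of $Y$ at which $D$ has simple normal crossings. Let $\{\phi_s\}$ be a homogeneous basis of $\C[X]$, indexed by a semigroup $S$, such that:
\begin{itemize}
\item[(B1)] $\ord_{D_\alpha}(\sum C_s\phi_s)=\min\{\ord_{D_\alpha}\phi_s\mid C_s\ne0\}$ for every $\alpha$;
\item[(B2)] the map $s\mapsto\ord\phi_s$ is additive and injective;
\item[(B3)] $\phi_{s+s'}$ occurs in $\phi_s\phi_{s'}$ for all $s,s'$.
\end{itemize}
Then every $\phi_s$ is pointed at $o$, every intersection of the $D_\alpha$ is irreducible, and $e=d$.
\end{proposition}

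\begin{proof}
The three conditions give
\begin{equation}\label{product}
\phi_s\phi_{s'}=C\phi_{s+s'}+(\text{terms with larger order vector}),\qquad C\ne0.
\end{equation}
For $c\in\Z^e$ put $\OO(c)=\OO(-\sum c_\alpha D_\alpha)$. By (B1), its sections are spanned by the $\phi_s$ with $\ord\phi_s\ge c$. Those with $\ord\phi_s\neq c$ vanish at $o$ as sections. So if $\OO(c)$ is globally generated, some basis element is pointed with exponent $c$.

Choose $c$ with $\OO(c)$ ample, and fix $s$. For large $m$, both $\OO(mc)$ and $\OO(mc+\ord\phi_s)$ are globally generated. By (B2) there is an $s'$ such that $\phi_{s'}$ and $\phi_{s+s'}$ are pointed. By \eqref{product} the product $\phi_s\phi_{s'}$ is pointed, and hence so is $\phi_s$.

The section ring of $\OO(c)$ has a basis of elements $\phi_s\tau^m$ with $\ord\phi_s\ge mc$. The ideal of $D_\alpha$ is spanned by those for which the inequality is strict in position $\alpha$. The quotient by a sum of such ideals is a domain, as one sees by applying \eqref{product} to lexicographically least terms. Thus every intersection is irreducible. The quotient by all $e$ ideals has graded pieces of dimension at most one. So $\bigcap D_\alpha=\{o\}$, and $e=d$.
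\end{proof}

\begin{remark}\label{parity}
The compactification and the basis in \cite[Sections 5--7]{MY} satisfy (B1)--(B3), and the boundary supports an ample divisor. The order vectors lie in a proper sublattice of $\Z^{2n-3}$, cut out by a parity condition at each trivalent vertex. By Proposition \ref{criterion} and Lemma \ref{pointed}(1), the point where their boundary components meet is not a smooth point with simple normal crossings.
\end{remark}

\subsection{Orders of vanishing along Schubert varieties}

For $I\subset[n]$ let $\pr_I$ be the coordinate projection to $\C^I$. For $J\subset[n]$ with $k\le|J|\le k'$ we have the Schubert variety
\[
\Omega_J=\{L_\bullet\in\F\mid\dim\pr_{[y]}L_{|J|}\le|J\cap[y]|\text{ for all }y\},
\]
of codimension $\sum_{x\in J}x-\binom{|J|+1}2$. An arbitrary subset $J$ has a \emph{reduction} $\bar J$. If $|J|>k'$, we keep its $k'$ smallest elements. If $|J|<k$, we add the $k-|J|$ smallest elements of its complement. Otherwise $\bar J=J$. We put $\Omega_J=\Omega_{\bar J}$.

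For an interval $I\subset[n]$, let $I^-$ and $I^+$ be the sets of elements to its left and right, and let $I_r$ consist of its first $r$ elements. For a partition $\lambda$ with at most $|I|$ parts, let $V^I_\lambda$ be the space of polynomials $f$ on square matrices with columns indexed by $I$ such that
\[
f(gM)=\textstyle\prod_p g_{pp}^{\lambda_p}\,f(M)\quad\text{for all lower triangular }g.
\]
This is an irreducible module for $\GL_I=\GL(\C^I)$, acting by $(uf)(M)=f(Mu)$. Multiplication $V^I_\lambda\otimes V^I_{\lambda'}\to V^I_{\lambda+\lambda'}$ is the Cartan product, the unique equivariant map up to scalar. We let the first $r$ rows of $M$ span $L_r$. The cone of Theorem \ref{main} then has $\C[X]=\bigoplus_m V^{[n]}_{m\Lambda}$ for a partition $\Lambda$.

Let $U_I\subset\GL_I$ be the upper unitriangular group. For $J\subset I$ and a nonzero vector $f$ in any $\GL_I$-module, define
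\[
\delta^I_J(f)=\max\Big\{\sum_{x\in J}\beta_x\ \Big|\ \text{the weight }\beta\text{ occurs in }uf\text{ for some }u\in U_I\Big\}.
\]
Such quantities are familiar from Mirkovi\'c--Vilonen polytopes \cite{Kam}. On a direct sum of modules, $\delta^I_J$ is the maximum over the summands. The subspaces $\{\delta^I_J\le c\}$ are stable under the diagonal torus. We omit the superscript when $I=[n]$.

\begin{lemma}\label{delta}
Let $f\in V^{[n]}_\lambda$ be a nonzero section of a line bundle on $\F$.
\begin{enumerate}
\item For every $J\subset[n]$ we have $\ord_{\Omega_J}f=\lambda_1+\dots+\lambda_{|J|}-\delta_J(f)$.
\item Suppose $J\subset I$ and $f$ is homogeneous of degree $c$ in the columns $I^+$. Then $\delta_{J\cup I^+}(f)=\delta^I_J(f)+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\deg_J$ for the total degree in the columns $J$, so that $\delta_J(f)=\max_u\deg_J(uf)$.

(1) Let $Z\subset\F$ be the irreducible variety of flags in which each $L_r$ contains $\C^J$ or is contained in it. List the columns of $J$ first, and use the chart of $\F$ given by block upper unitriangular matrices. There $Z$ is cut out by the coordinates in positions $(p,x)$ with $p\le|J|<x$. Comparing torus weights gives $\ord_Zf=\lambda_1+\dots+\lambda_{|J|}-\deg_Jf$.

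The variety $Z$ is the preimage of a subvariety of $\Gr_{|\bar J|}(\C^n)$. That subvariety meets exactly the Schubert cells whose pivot sets contain $J$ or are contained in $J$. These cells include that of $\bar J$ and lie in its closure. So the translates of $Z$ under $U_{[n]}$ fill a dense subset of $\Omega_J$, and $\ord_{\Omega_J}f=\min_u\ord_Z(uf)$.

(2) Factor $u\in U_{[n]}$ as $u'u_I$, where $u_I\in U_I$ and the $I\times I$ block of $u'$ is the identity. In $Mu'$, each column outside $J\cup I^+$ is changed only by multiples of columns in $I^-$. Hence neither $u'$ nor its inverse raises $\deg_{J\cup I^+}$. It follows that $\deg_{J\cup I^+}(uf)=\deg_J(u_If)+c$.
\end{proof}

\section{Constructions for a single vertex}

In this section an interval $I$ is divided into a left part $A$ and a right part $B$, of sizes $a,b\ge1$. We give the two steps which will be repeated at each vertex of the tree.

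\subsection{Blowing up determinantal loci}

Let $W$ be a variety with an action of $\GL_I$. Let $D$ be a stable simple normal crossings divisor along which $W$ is smooth.

\begin{definition}
Let $R\subset\{0,\dots,|I|\}$ be nonempty. An \emph{$I$-flag of type $R$} consists of components $E_r$ of $D$ for $r\in R$, not necessarily distinct, and equivariant morphisms $L^I_r:E_r\to\Gr_r(\C^I)$. We require $L^I_r\subset L^I_{r'}$ on $E_r\cap E_{r'}$ whenever $r<r'$.
\end{definition}

Fix an $I$-flag. Call $(i,r)$ \emph{admissible} if $r\in R$ and $\max(0,r-b)\le i\le\min(r,a)$, and for such pairs put
\[
Z_{i,r}=\{x\in E_r\mid\dim\pr_AL^I_r(x)\le i\}.
\]
We blow up the strict transforms of the $Z_{i,r}$ with $i<\min(r,a)$ in rounds $i=0,1,\dots$. Within each round we take $r$ in \emph{decreasing} order. Let $W'$ be the result, and let $D'$ be the reduced preimage of $D$. Let $F_{i,r}\subset W'$ be the strict transform of the exceptional divisor belonging to $Z_{i,r}$. For $i=\min(r,a)$ we have $Z_{i,r}=E_r$, and we let $F_{i,r}$ be its strict transform.

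\begin{proposition}\label{blowup}
\begin{enumerate}
\item $Z_{i,r}$ is irreducible of codimension $(a-i)(r-i)$ in $E_r$. Its generic point lies on no other component of $D$ and on no earlier center.
\item All centers are smooth, $W'$ is smooth along $D'$, and $D'$ has simple normal crossings.
\item The rational maps $\pr_AL^I_r$ extend to morphisms $F_{i,r}\to\Gr_i(\C^A)$. Any two of these subspaces are nested where both are defined.
\item If $i=0$ or $r=\min R$, the rational map $L^I_r\cap\C^B$ extends to a morphism $F_{i,r}\to\Gr_{r-i}(\C^B)$. Any two of these subspaces are nested where both are defined.
\item If the components of $D$ have a common point, then so do those of $D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A local model.} Fix $x$ on some $E_r$. Put $R_x=\{r\mid x\in E_r\}$ and $q=\max R_x$, and let $\mathrm{Fl}$ be the variety of flags in $\C^I$ with dimensions $R_x$. The stratum of $D$ through $x$ maps equivariantly to the homogeneous space $\mathrm{Fl}$, so this map is smooth and surjective.

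We extend it to an affine neighborhood of $x$. Choose a basis adapted to the flag at $x$. For each $p\le q$, extend the $p$-th basis vector to a $\C^I$-valued function which lies in $L^I_r$ along $E_r$ for all $r\ge p$ in $R_x$. This is done over one $E_r$ at a time, in increasing order of $r$. A new component $E_r$ meets the union of the previous ones in a reduced scheme, on which the function is already a section of $L^I_r$. We extend that section over $E_r$ and glue. At the end we extend to the whole neighborhood.

Together with local equations of the components of $D$, these functions give a smooth morphism from a neighborhood of $x$ to $\mathbb A^c\times\mathrm{Fl}$. Cover $\mathrm{Fl}$ by the space of $q\times|I|$ matrices of rank $q$, and let $N$ be the submatrix with columns $A$. Blow-ups and strict transforms commute with smooth base change, so we may work in the following model.

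The space is an affine space whose coordinates are the entries of a $q\times a$ matrix $N$ and some \emph{boundary coordinates} $t$. The divisor $D$ is the union of the boundary coordinate hyperplanes. Each $r\in R_x$ is assigned a boundary coordinate $t_r$, and
\[
Z_{i,r}=\{t_r=0,\ \rank N_{\le r}\le i\},
\]
where $N_{\le r}$ denotes the first $r$ rows. In the model we blow up these loci for all $0\le i<\min(r,a)$. Those with $i<r-b$ miss the open subset which comes from $W$.

At the generic point of $Z_{i,r}$, the rank of $N_{\le r'}$ is $\min(r',i)$ for $r'\le r$ and $\min(a,i+r'-r)$ for $r'>r$. This gives (1), apart from irreducibility. For that, note that $E_r\to\Gr_r(\C^I)$ is a homogeneous fiber bundle. Its fiber is irreducible because parabolic subgroups are connected, and $Z_{i,r}$ is the preimage of a Schubert variety.

\emph{One round.} The blow-up of a coordinate subspace $\{y=0\}$ has a smooth cover given by the substitution $y=\epsilon\tilde y$ with $\tilde y\neq0$. The exceptional divisor is $\epsilon=0$. In round $0$ every center is a coordinate subspace. So after this round we have, up to a smooth cover, an open subset of an affine space with boundary coordinates $\tilde t,\epsilon_r$ and matrix coordinates $\tilde N$. Here
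\begin{equation}\label{rescale}
\text{row $p$ of }N=\Big(\prod_{r\in R_x,\ r\ge p}\epsilon_r\Big)\cdot\text{row $p$ of }\tilde N .
\end{equation}
On this open subset, $\tilde t_r$ and $\tilde N_{\le r}$ never vanish together for $r\ge1$. The subset contains every point at which row $r$ of $\tilde N$ is nonzero for all positive $r\in R_x$.

For $i\ge1$ the strict transform of $Z_{i,r}$ is $\{\tilde t_r=0,\ \rank\tilde N_{\le r}\le i\}$. Indeed, this locus is irreducible and agrees with the preimage of $Z_{i,r}$ where the $\epsilon$'s are nonzero.

Let $y$ be a point after round $0$, and put $R'=\{r\ge1\mid\tilde t_r(y)=0\}$. If $R'$ is empty, no later center lies over $y$. Otherwise some entry in the first $\min R'$ rows of $\tilde N$ is nonzero at $y$. Call it the \emph{pivot}. Clear its column by row operations, and delete its row and column, obtaining a $(q-1)\times(a-1)$ matrix $N'$. The entries of $N'$, the pivot row and column, and the boundary coordinates form a coordinate system near $y$. Moreover
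\[
\rank\tilde N_{\le r}=1+\rank N'_{\le r-1}\qquad(r\in R').
\]
So the remaining rounds are pulled back from the model with matrix $N'$ and index set $R'-1$. Induction on $a$ proves (2).

\emph{The new flags.} Take a point of $F_{i,r}$. Its images after rounds $0,\dots,i-1$ lie on the strict transforms of $E_r$. Hence the first $i$ pivots exist and belong to the first $r$ rows of the original matrix. Let $\rho_1,\dots,\rho_i\in\C^A$ be the pivot rows of the rescaled matrices, with zeros inserted in the columns deleted earlier. They are regular and linearly independent near the point. At a general point of $Z_{i,r}$ they span the row space of $N_{\le r}$, which is $\pr_AL^I_r$. Their span therefore gives the extension in (3). The same sequence $\rho_1,\rho_2,\dots$ serves all $F_{i,r}$ through the point, so the subspaces are nested.

For (4), if $i=0$ then $L^I_r\subset\C^B$, and there is nothing to extend. Let $r=\min R$. By \eqref{rescale}, in each round the surviving rows among the first $r$ are rescaled by one common factor. Truncate the first $i$ pivot columns to these rows, and insert zeros in the rows deleted earlier. We get independent vectors $\gamma_1,\dots,\gamma_i\in\C^r$ which generically span the column space of $N_{\le r}$. Their annihilator defines a subbundle of $L^I_r$ of rank $r-i$, which extends $L^I_r\cap\C^B$. These subbundles are nested as $i$ varies. Along $F_{0,r'}$ they lie in $L^I_r\subset L^I_{r'}$. This proves (4).

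\emph{A common point.} A deepest stratum of $D$ maps onto $\mathrm{Fl}$. So we can start at a point of the model with $R_x=R$ such that
\begin{itemize}
\item[($*$)] all boundary coordinates vanish, the first $\min(b,q)$ rows of $N$ are zero, and its other rows are linearly independent.
\end{itemize}
We show by induction on $a$ that some point above it lies on all old components and on all $F_{i,r}$ with $i\ge r-b$. We may assume $a\ge1$ and that $R$ has a positive element, since otherwise nothing is blown up.

Let $r_1$ be the largest element of $R\cup\{0\}$ which is at most $b$. Let $\rho$ be row $b+1$ of $N$ if $q>b$, and any nonzero vector otherwise. Take $\tilde t=0$, take $\epsilon_r=0$ for $r\le b$ and $\epsilon_r=1$ for $r>b$, and obtain $\tilde N$ from $N$ by replacing each of the first $r_1$ rows by $\rho$. This point belongs to the open subset described above and lies over the given point. It lies on all old components and on the exceptional divisors of $Z_{0,r}$ for $1\le r\le b$.

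Choose the pivot in row $1$ if $r_1\ge1$, and in row $b+1$ otherwise. After we discard the nonvanishing coordinates $\epsilon_r$, the matrix $N'$ again satisfies ($*$), with the same $b$. The condition $i\ge r-b$ is unchanged when $i$ and $r$ both drop by one. This completes the induction and proves (5).
\end{proof}

\subsection{Branching from $\GL_I$ to $\GL_A\times\GL_B$}

Put $\ell=a+b$, and pad partitions with zeros. A \emph{Gelfand--Tsetlin pattern} is a sequence of partitions $\kappa=(\kappa^0,\dots,\kappa^\ell)$, where $\kappa^r$ has at most $r$ parts and $\kappa^{r+1}_p\ge\kappa^r_p\ge\kappa^{r+1}_{p+1}$. Its weight has entries $|\kappa^r|-|\kappa^{r-1}|$. For $1\le r<\ell$ put
\[
\varepsilon_r(\kappa)=\max_{1\le p\le r+1}\Big(\sum_{c\le p}(\kappa^{r+1}_c-\kappa^r_c)-\sum_{c<p}(\kappa^r_c-\kappa^{r-1}_c)\Big).
\]
Let $G_\mu$ be the irreducible $\GL_\ell$-module with highest weight $\mu$, and let $e_r$ be the raising operators. We use the following known results.

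\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{PRV} Taking the coefficient of the highest weight vector of $G_\nu$ identifies the highest weight vectors of weight $\lambda$ in $G_\mu\otimes G_\nu$ with the vectors of weight $\lambda-\nu$ in $G_\mu$ which are killed by $e_r^{\nu_r-\nu_{r+1}+1}$ for all $r$.
\item \cite[Section 5]{Kas}, \cite[Chapter 27]{Lus}, \cite{KN} The dual canonical basis $\{c_\kappa\}$ of $G_\mu$ is indexed by the patterns with $\kappa^\ell=\mu$, compatibly with weights. The kernel of $e_r^{p+1}$ is spanned by the $c_\kappa$ with $\varepsilon_r(\kappa)\le p$. The sum of the $\GL_r$-isotypic components whose highest weight is dominated by a given $\eta$ is spanned by the $c_\kappa$ with $\kappa^r$ dominated by $\eta$.
\end{enumerate}
\end{theorem}

Let $\lambda,\mu,\nu$ be partitions with at most $\ell,a,b$ parts. A \emph{Littlewood--Richardson pattern} of type $(\lambda;\mu,\nu)$ is a pattern $\kappa$ of weight $\lambda-\nu$ with $\kappa^\ell=\mu$ and $\varepsilon_r(\kappa)\le\nu_r-\nu_{r+1}$ for all $r$. These are homogeneous linear conditions on $(\lambda,\mu,\nu,\kappa)$, and we regard the type as part of the pattern. For $0\le i\le a$ and $0\le j\le b$ put
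\[
h_\kappa(i,j)=\nu_1+\dots+\nu_{i+j}+\kappa^{i+j}_1+\dots+\kappa^{i+j}_i .
\]
These are entries of the corresponding hive \cite{KT}.

\begin{lemma}\label{hive}
The numbers $h_\kappa(i,j)$ determine $\kappa$ and its type.
\end{lemma}

\begin{proof}
The values $h_\kappa(0,j)$ determine $\nu$. So we know $\kappa^r_1+\dots+\kappa^r_i$ whenever $\max(0,r-b)\le i\le\min(r,a)$, and $\kappa^r$ has at most $\min(r,a)$ parts. For $r>b$ we have $\varepsilon_r(\kappa)\le0$. Induction on $p$ then gives $\kappa^r_p=\mu_p$ for $r\ge b+p$. Thus the sums with $i=r-b$ determine $\mu$, and $\mu$ determines the sums with $i<r-b$. Finally, $\lambda$ is $\nu$ plus the weight of $\kappa$.
\end{proof}

\begin{proposition}\label{branch}
There are decompositions $V^I_\lambda=\bigoplus_\kappa V_\kappa$ into $\GL_A\times\GL_B$-modules $V_\kappa\cong V^A_\mu\otimes V^B_\nu$, one for each Littlewood--Richardson pattern $\kappa$ of each type $(\lambda;\mu,\nu)$, such that:
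\begin{enumerate}
\item $\delta^I_{A_i\cup B_j}(\sum f_\kappa)=\max\{h_\kappa(i,j)\mid f_\kappa\neq0\}$ for $f_\kappa\in V_\kappa$;
\item multiplication followed by projection, $V_\kappa\otimes V_{\kappa'}\to V_{\kappa+\kappa'}$, is a nonzero multiple of the Cartan product.
\end{enumerate}
\end{proposition}

\begin{proof}
Write a matrix as $(N,N_B)$, with columns $A$ and $B$. By Howe duality, the $U_A$-invariant polynomials in $N$ of weight $\mu$ form a copy of $G_\mu$ under row operations. The same holds for $N_B$ and $\nu$. Let $H\subset V^I_\lambda$ be the space of highest weight vectors for $\GL_A\times\GL_B$ of weight $(\mu,\nu)$. Then $H$ is the space of $\GL_\ell$-highest weight vectors of weight $\lambda$ in $G_\mu\otimes G_\nu$.

Let $\mathbf 1$ be the $\ell\times b$ matrix with the identity on top and zeros below. Evaluation at $\mathbf 1$ kills every weight space of $G_\nu$ except the highest. By Theorem \ref{known}, the map $f\mapsto f(N,\mathbf 1)$ identifies $H$ with the span of the $c_\kappa$ for Littlewood--Richardson patterns of type $(\lambda;\mu,\nu)$. Let $V_\kappa$ be generated by the vector corresponding to $c_\kappa$.

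(1) Put $r=i+j$ and $Z=\{\rank N_{\le r}\le i\}$. Lemma \ref{delta}(1), applied to complete flags in $\C^I$, gives
\[
\delta^I_{A_i\cup B_j}(f)=\lambda_1+\dots+\lambda_r-\ord_Zf .
\]
As $Z$ is stable under $\GL_A\times\GL_B$, it is enough to compute $\ord_Z$ on each space $H$. Consider the map $(g,u,N)\mapsto(gN,g\mathbf 1u)$, with $g$ invertible lower triangular and $u\in U_B$. It is smooth, it preserves the rank of $N_{\le r}$, and it pulls $f\in H$ back to a unit times $f(N,\mathbf 1)$. So $\ord_Zf=\ord_Zf(N,\mathbf 1)$.

The polynomial ring on $N_{\le r}$ is multiplicity free under $\GL_r\times\GL_A$. The summand of highest weight $\eta$ is generated by a product of minors, one for each column of $\eta$. A minor of size $p$ has order $\max(p-i,0)$ along $Z$, so this summand has order $\sum_{p>i}\eta_p$, as in \cite{DEP}. Hence the order of any polynomial in $N$ is the least such sum over its $\GL_r$-isotypic components. The sum weakly increases as $\eta$ decreases in dominance order. Theorem \ref{known}(2) now gives
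\[
\ord_Z\Big(\sum C_\kappa c_\kappa\Big)=\min\Big\{\sum_{p>i}\kappa^r_p\ \Big|\ C_\kappa\ne0\Big\}.
\]
Since $|\kappa^r|=\sum_{p\le r}(\lambda_p-\nu_p)$, this proves (1).

(2) The map is equivariant, so it suffices to show that $c_{\kappa+\kappa'}$ occurs in $c_\kappa c_{\kappa'}$. Order patterns by dominance in every row. Let $\xi_\kappa$ be the Gelfand--Tsetlin basis vector, which has $\GL_r$-type $\kappa^r$ for each $r$. By Theorem \ref{known}(2), $c_\kappa$ is a nonzero multiple of $\xi_\kappa$ plus lower terms.

The product $\xi_\kappa\xi_{\kappa'}$ involves only patterns at most $\kappa+\kappa'$. It does involve $\xi_{\kappa+\kappa'}$, by induction on $\ell$. Indeed, a product of two highest weight vectors for $\GL_{\ell-1}$ is nonzero, so the Cartan product for $\GL_\ell$ induces a nonzero multiple of the one for $\GL_{\ell-1}$. The claim follows by triangularity.
\end{proof}

\section{Construction of $Y_\sigma$}

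We identify each vertex of $\sigma$ with the interval $I$ of leaves below it. The root is $[n]$, and each non-leaf vertex $I$ has a left child $A$ and a right child $B$.

\subsection{The Schubert varieties of a tree}

For $0\le r\le|I|$, $0\le i\le a$ and $0\le j\le b$ define
\[
J(I;r)=I_r\cup I^+,\qquad J(I;i,j)=A_i\cup B_j\cup I^+ .
\]
Thus $J(A;i)=J(I;i,b)$ and $J(B;j)=J(I;0,j)$. Put
\[
R_I=\{r\mid\max(0,k-n+|I|)\le r\le\min(|I|,k')\}.
\]
If $i+j\in R_I$, reduction changes $J(I;i,j)$ only outside $I$, in a way which depends only on $i+j$.

If $i+j\notin R_I$, we can move $(i,j)$ so that its sum is the nearest end of $R_I$, without changing the reduction. When $i+j$ is too large, delete the largest elements of $A_i\cup B_j$. When it is too small, add the smallest missing elements of $I$. We call the result the \emph{adjusted pair}. From the bounds defining $R_A$ and $R_B$ we get:
\begin{itemize}
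\item[(A)] for $i\in R_A$, the adjusted pair of $(i,b)$ has the form $(i,j')$;
\item[(B)] for $j\in R_B$, the adjusted pair of $(0,j)$ has the form $(i',j)$, with $i'=0$ or $i'+j=\min R_I$.
\end{itemize}

\subsection{The compactification}

Let $\bar X$ be the projective cone over $\F$. It is smooth along its divisor at infinity $D_\infty\cong\F$. For a subvariety $\Omega\subset D_\infty$, let $v_\Omega$ be the order of vanishing at the generic point of $\Omega$ in $\bar X$. In terms of homogeneous components,
\begin{equation}\label{vOmega}
v_\Omega\Big(\sum f_m\Big)=\min_m(\ord_\Omega f_m-m).
\end{equation}

We recognize $v_\Omega$ by a standard fact. A divisor over a smooth variety whose center has codimension $c$ has log discrepancy at least $c$. Equality holds only if its valuation is the order of vanishing along the center. To see this, blow up the generic point of the center. The log discrepancy drops by at least $c-1$, and a divisor of log discrepancy $1$ over a smooth variety is a divisor on it.

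\begin{proposition}\label{construction}
There is a sequence of blow-ups $Y_\sigma\to\bar X$ with smooth irreducible centers at infinity such that the boundary $D_\sigma$ has simple normal crossings and its components have a common point. The valuations of these components are exactly the $v_{\Omega_J}$ with $J=J(I;i,j)$, for all non-leaf vertices $I$ and all $i,j$.
\end{proposition}

\begin{proof}
We keep a partition of $[n]$ into vertices of $\sigma$, beginning with the root alone. At each step we replace one part by its two children. We maintain a model $(W,D)$ over $\bar X$ with simple normal crossings boundary, whose components have a common point. The product of the groups $\GL_I$ over the parts acts on it.

Each part $I$ carries an $I$-flag $(E_{I,r},L^I_r)$ of type $R_I$, invariant under the other factors. For $r\in R_I$ write $J=\overline{J(I;r)}$ and $h=|J\cap I^-|$. We require:
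\begin{itemize}
\item[(i)] the valuation of $E_{I,r}$ is $v_{\Omega_J}$;
\item[(ii)] at each point of $E_{I,r}$, the image of $L_{|J|}$ in $\C^{I^-}\oplus(\C^I/L^I_r)$ has dimension at most $h$.
\end{itemize}
Here $L_\bullet$ is pulled back from $D_\infty$. At the start, $W=\bar X$, $E_{[n],r}=D_\infty$ and $L^{[n]}_r=L_r$.

To replace $I$ by $A$ and $B$, apply Proposition \ref{blowup}. The centers are stable under the new group. The flags of the other parts pull back to the strict transforms of their divisors.

We first identify $F_{i,r}$. Put $j=r-i$ and $K=\overline{J(I;i,j)}$. If $i=\min(r,a)$, then $K=J$ and $F_{i,r}$ has valuation $v_{\Omega_K}$. Suppose $i<\min(r,a)$. The set $K$ is obtained from $J$ by moving $j$ elements to the right by $a-i$. Hence
\[
\Omega_K=\Omega_J\cap\{\dim\pr_{I^-\cup A}L_{|J|}\le h+i\},\qquad\codim_{\Omega_J}\Omega_K=(a-i)j .
\]
By (i) and (ii), the image of $Z_{i,r}$ in $\bar X$ lies in $\Omega_K$. By Proposition \ref{blowup}(1), the log discrepancy of $F_{i,r}$ over $\bar X$ exceeds that of $E_{I,r}$ by $(a-i)j$. It therefore equals the codimension of $\Omega_K$ in $\bar X$. The fact above shows that the center of $F_{i,r}$ is all of $\Omega_K$, and that its valuation is $v_{\Omega_K}$.

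Using (A) and (B), define $E_{A,i}=F_{i,i+j'}$ and $E_{B,j}=F_{i',i'+j}$. These satisfy (i). Parts (3) and (4) of Proposition \ref{blowup} supply the maps $L^A_i$ and $L^B_j$. They are equivariant because they are so generically.

Condition (ii) is closed, so we check it at a general point of the divisor $F_{i,r}$ in question. For $A$ we have $L^A_i=\pr_AL^I_r$. So $\C^A/L^A_i$ is a quotient of $\C^I/L^I_r$, and the bound $h=|K\cap A^-|$ persists. For $B$, the subspace $L^B_j$ has codimension $i$ in $L^I_r$. So the image of $L_{|J|}$ in
\[
\C^{B^-}\oplus(\C^B/L^B_j)=\C^{I^-}\oplus(\C^I/L^B_j)
\]
has dimension at most $h+i=|K\cap B^-|$.

We stop when every part is a leaf. Each component then has a valuation of the stated form. Each $J(I;i,j)$ is represented, since it has the same reduction as the set belonging to its adjusted pair.
\end{proof}

\section{The cone $C_\sigma$ and the geometry of $Y_\sigma$}

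\subsection{The semigroup and the basis}

\begin{definition}
An element $s$ of $S_\sigma$ consists of an integer $m\ge0$, a partition $\lambda^I$ with at most $|I|$ parts for each vertex $I$, and a Littlewood--Richardson pattern $\kappa_I$ of type $(\lambda^I;\lambda^A,\lambda^B)$ for each non-leaf vertex. We require $\lambda^{[n]}=m\Lambda$.
\end{definition}

This is the set of lattice points of a rational polyhedral cone, so it is a finitely generated normal semigroup.

We choose bases of the modules $V^I_\lambda$, working up from the leaves. For a leaf the module is a line. For any other vertex, fix the isomorphisms $V_\kappa\cong V^A_\mu\otimes V^B_\nu$ of Proposition \ref{branch} and take tensor products of the bases already chosen. At the root we obtain a basis $\{\phi_s\}_{s\in S_\sigma}$ of $\C[X]$. The vector $\phi_s$ has $\GL_I$-type $\lambda^I$ for every $I$.

\begin{proof}[Proof of Theorem \ref{main}(1)--(4)]
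The divisor $D_\infty$ is ample, and each blow-up preserves the existence of an ample divisor supported on the boundary. We check (B1)--(B3) for $Y_\sigma$.

Fix a non-leaf vertex $I$. By construction, $V^{[n]}_{m\Lambda}$ is a direct sum of copies of modules $V^I_\lambda$. Each copy is homogeneous in the columns $I^+$, and its chosen basis consists of vectors $\phi_s$. Lemma \ref{delta}(2) and Proposition \ref{branch}(1) give
\begin{equation}\label{values}
\delta_{J(I;i,j)}\Big(\sum C_s\phi_s\Big)=\max_{C_s\ne0}\Big(h_{\kappa_I}(i,j)+\sum_{x\in I^+}\lambda^{\{x\}}\Big).
\end{equation}
Combine this with Lemma \ref{delta}(1), formula \eqref{vOmega} and Proposition \ref{construction}. We get (B1), and we see that $\ord\phi_s$ is linear in $s$.

The order along the strict transform of $D_\infty$ gives $m$. The other orders then give all the numbers $\delta_{J(I;i,j)}(\phi_s)$. Subtracting the value for $(i,j)=(0,0)$ gives $h_{\kappa_I}$, and so (B2) follows from Lemma \ref{hive}. Condition (B3) follows from Proposition \ref{branch}(2), by induction from the leaves.

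By Proposition \ref{criterion}, there are $d$ components, their intersections are irreducible, and the basis is pointed. Each blow-up adds one component, so there are $d-1$ blow-ups. This proves (1). Let $\KB_\sigma$ consist of the $\phi_s$ for $s$ in the minimal generating set of $S_\sigma$. Then Lemma \ref{pointed} gives (2)--(4).
\end{proof}

\subsection{Pl\"ucker coordinates}\label{compare}

For the rest of the paper $\F=\Gr_k(\C^n)$ and $\Lambda=(1^k)$. The basis elements of degree one are the Pl\"ucker coordinates, up to scalars.

First let $k=2$. By Howe duality, having $\GL_I$-type $\lambda^I$ means having the $\mathrm{SL}_2$-weight $\lambda_1^I-\lambda_2^I$ on the edge above $I$. So the $\phi_s$ span the lines $W_\sigma(\mathbf s)$ of \cite[Section 7]{MY}, and $S_\sigma$ is their semigroup of edge weightings. An element of $R_I$ is at most $2$. For $i+j\le2$, the number $h_{\kappa_I}(i,j)$ is, modulo torus weights, either zero or one of $\lambda^I_1,\lambda^A_1,\lambda^B_1$. Every $\lambda^I_1$ arises in this way. So modulo torus weights our boundary valuations are zero or $-\frac12$ times an edge weight, and they span the cone of \cite{MY}.

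The next proposition completes the proof of Theorem \ref{main}. The obstruction is the familiar quadric on $\Gr_3(\C^6)$; compare \cite{SS} and \cite{RW}.

\begin{proposition}\label{plucker}
The semigroup $S_\sigma$ is generated in degree one if and only if $\min(k,n-k)\le2$ or $\sigma$ is a caterpillar.
\end{proposition}

\begin{proof}
Under $\GL_I\times\GL_{[n]\setminus I}$, the degree $m$ part of $\C[X]$ is the sum of the tensor products indexed by complementary partitions in a $k\times m$ rectangle. So the two sides of an edge define the same isotypic decomposition. The joint decomposition over all edges therefore depends only on the unrooted tree. When its summands are lines, $S_\sigma$ is the semigroup of tuples $(m,(\lambda^I))$ which occur.

For a caterpillar, the summands are the Gelfand--Tsetlin lines for a suitable order of the leaves. The semigroup is generated in degree one, because the pattern of a tableau is the sum of the patterns of its columns. For $k=1$ the summands are spanned by monomials. For $k=2$ the statement is in \cite[Section 7]{MY}. The cases $n-k\le2$ follow by passing to dual modules.

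Now suppose $3\le k\le n-3$ and $\sigma$ is not a caterpillar. Some trivalent vertex has three branches $P_1,P_2,P_3$, each with at least two leaves. Choose distinct $x_c,y_c\in P_c$ for $c=1,2,3$, and a set $G$ of $k-3$ further leaves. Treating Pl\"ucker coordinates as alternating in their indices, put
\[
f=p_{Gx_1y_1x_2}\,p_{Gy_2x_3y_3}-p_{Gx_1y_1y_2}\,p_{Gx_2x_3y_3}.
\]
In the three-dimensional quotient by the columns $G$, this is, up to sign, the determinant of the cross products of the three pairs of columns. So $f\ne0$, and permuting the pairs changes only its sign.

Put $g_c=|G\cap P_c|$. In both terms of $f$, the indices $x_1,y_1$ belong to the same factor. So $f$ has no component of $\GL_{P_1}$-type $(2^{g_1+1})$. By symmetry it has no component of $\GL_{P_c}$-type $(2^{g_c+1})$ for any $c$.

A sum of two degree one elements of $S_\sigma$ with the torus weight of $f$ divides the six chosen leaves into two triples. It must separate some pair $x_c,y_c$, and it then has $\GL_{P_c}$-type $(2^{g_c+1})$. So if $\phi_s$ occurs in $f$, then $s$ is not such a sum.
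\end{proof}

\subsection{$Y_\sigma$ is of Fano type}

\begin{proposition}
For $\Gr_k(\C^n)$ in its Pl\"ucker embedding, the Cox ring of $Y_\sigma$ is generated by $\KB_\sigma$ and the canonical sections of the boundary components. The variety $Y_\sigma$ is of Fano type.
\end{proposition}

\begin{proof}
The ring $\C[X]$ is factorial with constant units. So $Y_\sigma$ is locally factorial, and its class group is freely generated by the boundary components. The Cox ring is $\bigoplus_{c\in\Z^d}\{f\mid\ord f\ge c\}$. It is free over the polynomial ring in the $d$ canonical sections, with basis the monomials $\phi'_s$ from the proof of Lemma \ref{pointed}. This gives the generators.

The quotient by the canonical sections is the normal toric ring $\C[S_\sigma]$, which has rational singularities. Rational singularities deform \cite{Elk}, and the Cox ring has a positive grading, so it has rational singularities too. It is factorial \cite{EKW}, hence Gorenstein, and hence canonical. Finally, a $\mathbb Q$-factorial projective variety with finitely generated log terminal Cox ring is of Fano type \cite{GOST}.
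\end{proof}

\section{The tropical geometry of $\Gr_2(\C^n)$ from one compactification}

We prove Theorem \ref{all}. We first produce $n$ components which account for the lineality space. Then we carry out Kapranov's blow-ups inside their intersection.

\subsection{The first $n$ components}

In $D_\infty=\Gr_2(\C^n)$, let $G_i$ be the locus where column $i$ vanishes. Let $G$ be the locus where the first $n-1$ columns have rank one. Blow up $\bar X$ along the successive strict transforms of $G_1,\dots,G_{n-2},G$.

In each standard chart of $\bar X$ these loci are coordinate subspaces or empty, so the blow-ups are toric there. We get a simple normal crossings boundary with $n$ components. Over a chart, an intersection of components is empty or an orbit closure, which maps onto the intersection of their images in that chart. The intersection of these images in $D_\infty$ is irreducible and contains the point $\C^{\{n-1,n\}}$. So every stratum meets the preimage of the chart $p_{n-1,n}\neq0$, and each intersection of components is irreducible or empty.

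In that chart put $t=1/p_{n-1,n}$. Write column $i<n$ as $(x_i,x_iz_i)$, with $x_{n-1}=1$ and $z_{n-1}=0$, and write column $n$ as $(0,1)$. Then
\begin{equation}\label{pij}
p_{ij}=x_ix_j(z_j-z_i)/t,\qquad p_{in}=x_i/t\qquad(i,j<n).
\end{equation}
After the $G_i$ are blown up, one chart has coordinates $t'=t/\prod x_i$, $x_i$ and $z_i$ for $i\le n-2$. The last center is $\{t'=0,\ z=0\}$. So the $n$ components meet in $P\cong\PP^{n-3}$, with homogeneous coordinates $z_1,\dots,z_{n-2}$.

On a function of degree $m$ and torus weight $\beta$, these components have orders $-m$, $\beta_i-m$ for $i\le n-2$, and $-\beta_n$. They therefore give a basis of the lineality space.

\subsection{The remaining components}

For $I\subset[n-1]$ with $2\le|I|\le n-2$, let $\Delta_I\subset P$ be the linear subspace where the $z_i$ with $i\in I$ are equal. Blow up the \emph{ambient} variety along the strict transforms of the $\Delta_I$, in order of decreasing $|I|$. Call the result $Y$ and the new components $D_I$.

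On the strict transform of $P$ this is Kapranov's construction of $\overline M_{0,n}$. We use the following facts about it \cite{Kap}, \cite{DP}, \cite{Li}. Each center is smooth and transverse to the earlier exceptional divisors and their intersections. Its preimage in $\overline M_{0,n}$ is the boundary divisor of the splitting $I\,|\,[n]\setminus I$. A collection of these divisors meets if and only if the sets are pairwise nested or disjoint, and then the intersection is irreducible.

In the ambient variety, each center thus lies in the first $n$ components, has normal crossings with the boundary, and contains no stratum. So the old strata survive the blow-up. The new strata are projective bundles over the intersections of the center with the old strata. By induction, a set of components meets exactly when the sets $I$ involved are pairwise nested or disjoint, and then its intersection is irreducible. This gives the dual complex in Theorem \ref{all}.

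\subsection{The valuations at $o_\sigma$}

Root $\sigma$ at the leaf $n$ and draw it in the plane. Its $n-2$ trivalent vertices are subsets $I\subset[n-1]$. Each is the lowest common ancestor of exactly one pair of consecutive leaves $i,j$, with $i$ on the left. Put $u_I=z_j-z_i$. The $u_I$ are linear coordinates on the space of $z$'s, and
\[
\Delta_I=\{u_{I'}=0\text{ for all }I'\subset I\}
\]
for every trivalent vertex $I\ne[n-1]$.

The blow-ups belonging to sets not in $\sigma$ are isomorphisms near the images of $o_\sigma$. The others are toric in the coordinates $t',x_i,u_I$, and $o_\sigma$ is a torus fixed point. So $t$, the $x_i$ and the $u_I$ are pointed at $o_\sigma$.

All the $u_{I'}$ have the same order along any one of the first $n$ components. Along $D_I$, the order of $u_{I'}$ is $2$ if $I'\subset I$ and $1$ otherwise. Hence $u_{I'}/u_{I''}$ is regular and vanishes at $o_\sigma$ whenever $I'\subsetneq I''$.

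Let $I''$ be the lowest common ancestor of any two leaves $i,j<n$. Then $\pm(z_j-z_i)$ is $u_{I''}$ plus a sum of such $u_{I'}$, so it is $u_{I''}$ times a unit. By \eqref{pij}, every Pl\"ucker coordinate is pointed.

Let $\omega_{ij}$ be the edge weighting which is $1$ on the path from $i$ to $j$ and $0$ elsewhere. The order of $p_{ij}$ along $D_I$ is the sum of its first $n$ orders, increased by $1$ if $i,j\in I$. This increase equals
\[
\tfrac12\big(|\{i,j\}\cap I|-\omega_{ij}(e_I)\big),
\]
where $e_I$ is the edge above $I$. So the exponent of $p_{ij}$ is the image of $\omega_{ij}$ under a fixed linear isomorphism.

The Pl\"ucker monomials which are noncrossing in the planar order of $\sigma$ form a basis of $\C[X]$. Their edge weightings are distinct and exhaust $S_\sigma$ \cite[Section 8]{MY}. So Lemma \ref{pointed} applies, with the Pl\"ucker coordinates as $\KB$. Modulo the lineality space, $D_I$ evaluates to $-\frac12(\omega_{ij}(e_I))_{ij}$. These vectors span the maximal cone of $\sigma$ in the tropical Grassmannian \cite{SS}. This completes the proof of Theorem \ref{all}. \qed

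\section{Example}

Take $\Gr_2(\C^4)$ and the tree whose root has children $A=\{1,2\}$ and $B=\{3,4\}$. Write $D_J$ for the component of $D_\sigma$ with valuation $v_{\Omega_J}$, so that $D_{12}$ is the strict transform of $D_\infty$.

At the root we blow up the point $\C^B\in D_\infty$, and then the strict transform of $\{p_{12}=0\}\subset D_\infty$. This creates $D_{34}$ and $D_{13}$. The divisor $D_{13}$ carries the lines $L^A_1\subset\C^A$ and $L^B_1\subset\C^B$. Blowing up the loci $L^A_1=\C^{\{2\}}$ and $L^B_1=\C^{\{4\}}$ inside it creates $D_{23}$ and $D_{14}$. The orders of the Pl\"ucker coordinates are as follows.
\[
\begin{array}{c|rrrrrr}
&p_{12}&p_{13}&p_{14}&p_{23}&p_{24}&p_{34}\\\hline
D_{12}&-1&-1&-1&-1&-1&-1\\
D_{13}&0&-1&-1&-1&-1&-1\\
D_{14}&0&0&-1&0&-1&-1\\
D_{23}&0&0&0&-1&-1&-1\\
D_{34}&1&0&0&0&0&-1
\end{array}
\]
The columns generate the value semigroup. They also generate the whole group $\Z^5$, as smoothness requires. The rows span a cone whose interior has initial ideal $\langle p_{13}p_{24}-p_{14}p_{23}\rangle$. The ratio $p_{12}p_{34}/(p_{13}p_{24})$ is a local equation for $D_{13}$ at the point where the five components meet.

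For $\Gr_3(\C^6)$ and the tree $(((12)(34))(56))$, the ten components are indexed by
\[
123,\ 234,\ 345,\ 456,\ 156,\ 126,\qquad 125,\ 134,\ 356,\qquad 135 .
\]
The first six give torus weights, and the next three belong to the internal edges. The last belongs to the central vertex and has no counterpart for $k=2$. By Proposition \ref{plucker}, this is the smallest Grassmannian for which $\KB_\sigma$ must contain more than the Pl\"ucker coordinates.

\end{document}
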